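\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\bw}{\mathbf w}
\newcommand{\bH}{\mathbf H}
\newcommand{\sgrad}{\nabla_\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{Time derivatives, compactness and well-posedness on surfaces evolving through singularities, with applications to Brakke flows}
\author{Claude}
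\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a variational theory of parabolic equations on moving surfaces that have no parametrisation. The surfaces are rectifiable varifolds of any dimension $n$ and any codimension, with mean curvature in $L^p$ and velocity in $L^{p'}$. They may contain junctions, change topology and lose area instantaneously. Our structural hypothesis is that the points at which two sheets meet have zero $n$-dimensional parabolic Hausdorff measure. Working with bounded functions, we prove a transport theorem, identify the closure of the smooth functions, obtain an Aubin--Lions lemma and show that monotone equations of $p$-Laplace type are well posed. Zero measure cannot be relaxed to finite measure. As the main application, the heat equation is well posed on every compactly supported integral Brakke flow whose Gaussian density is below two outside such a null set, and in particular whenever the entropy is below two. Solutions are H\"older continuous across all singularities of density below two, and are given by a kernel that is dominated by the Euclidean Gaussian.
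\end{abstract}
\tableofcontents

\section{Introduction}
In this paper, we construct the function spaces and the calculus needed to solve parabolic equations on a surface that moves through singularities. We then use them to solve the heat equation along weak mean curvature flows.

To fix ideas, let $\Gamma(t)\subset\R^d$ be a smooth closed $n$-dimensional surface moving with velocity $\bw$, write $\dot u$ for the material derivative, and consider
\begin{equation}\label{eq:model}
\begin{aligned}
\dot u-\Delta_\Gamma u+cu&=f&&\text{on }\Gamma(t),\\
u(0)&=u_0&&\text{on }\Gamma(0).
\end{aligned}
\end{equation}
The choice $c=\sgrad\cdot\bw$ gives the surface advection--diffusion equation \cite{DE}, and $c=0$ gives the heat equation. The variational treatment of \eqref{eq:model} depends on the validity of the transport formula
\begin{equation}\label{eq:classical}
\frac{d}{dt}\int_{\Gamma(t)}uv=\langle\dot u,v\rangle+\langle\dot v,u\rangle+\int_{\Gamma(t)}uv\,\sgrad\cdot\bw
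\end{equation}
for functions that are only weakly differentiable. In the frameworks of Alphonse, Elliott and Stinner \cite{AES} and of Alphonse, Caetano, Djurdjevac and Elliott \cite{ACDE}, it is obtained by pulling back to $\Gamma(0)$ along a flow of $C^2$-diffeomorphisms and smoothing there. Rougher evolutions, such as those produced by free boundary problems, are named in \cite[\S6]{ACDE} as an open direction.

A weak solution of a geometric evolution law usually comes with little more than integral bounds on its velocity and mean curvature. This is the case for Brakke flows \cite{Brakke}, which model grain boundaries, and for sharp interface limits with bounded action \cite{MR}. Such surfaces are in general not homeomorphic to their initial state, so there is nothing to pull back to. We therefore have to decide
\begin{enumerate}[label=(\roman*),nosep]
\item what $\dot u$ means when there is no flow map and $\sgrad\cdot\bw$ is only a measure,
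\item which geometric condition makes \eqref{eq:classical} true,
\item whether solutions of \eqref{eq:model} are unique, and how they behave at the singularities.
\end{enumerate}

The closest earlier results concern more structured evolutions. Olshanskii and Reusken \cite{OR} prove density of smooth functions and well-posedness for the Dirichlet problem in bulk domains described by a smooth level set function, for most types of isolated nondegenerate critical point. Kopfer and Sturm \cite{KS} construct heat flows on singular spaces whose metric and measure are logarithmically Lipschitz in time, which excludes changes of topology. Choi, Gao, Haslhofer and Sigal \cite{CGHS}, with flows through singularities in view, obtain estimates on smooth families of manifolds that depend only on an upper bound for the growth of the volume element. Gaussian bounds on smooth evolving manifolds are proved in \cite{BY}. For Sobolev functions and Green functions on a single varifold, see \cite{Hut,Menne,Guo}. We are not aware of an earlier uniqueness theorem for parabolic equations on evolving varifolds.

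Our answer to (ii) is that, under the natural integrability conditions, the only obstruction is the meeting of two sheets. More precisely, the contributions of the paper are as follows.
\begin{enumerate}[label=(\arabic*)]
\item We prove the transport theorem and characterise the closure of the smooth functions whenever the double points have zero $n$-dimensional parabolic measure (Theorems \ref{thm:transport} and \ref{thm:density}). Nothing is assumed about the size or structure of the remaining singularities.
\item We prove an Aubin--Lions lemma in which the surface may vary along the sequence (Theorem \ref{thm:AL}).
\item We prove existence and uniqueness for monotone equations of $p$-Laplace type (Theorem \ref{thm:wp}).
\item On Brakke flows with Gaussian density below two outside a null set, we obtain uniqueness, H\"older continuity and a sharp Gaussian bound for the heat equation. For entropy below two, we also obtain stability under weak convergence of the flows (Theorem \ref{thm:brakke}). No regularity theorem for the flow is used.
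\item We show by examples that the null set condition and the threshold two are sharp (\S\ref{sec:examples}).
\end{enumerate}
We work throughout with bounded scalar functions, so the abstract results of \cite{ACDE} are not special cases of ours.

The proofs draw on several known ideas. An area ratio below two leads to Poincar\'e inequalities on varifolds, as shown by Hutchinson \cite{Hut} and Menne \cite{Menne}. We derive a pointwise version in the form introduced by Haj{\l}asz \cite{Haj}. It controls the mass-weighted (Favre) averages that replace the pullback, and the resulting commutator is estimated in the manner of DiPerna and Lions \cite{DL} and of Constantin, E and Titi \cite{CET}. The estimates on Brakke flows use the weighted form of Huisken's monotonicity formula \cite{Huisken,Ecker}.

\paragraph{Organisation of the paper.} Part I contains the general theory. The surfaces and their Sobolev spaces are introduced in \S\ref{sec:surfaces}, the material derivative is studied in \S\ref{sec:derivative}, and compactness is the subject of \S\ref{sec:AL}. Part II treats monotone equations in \S\ref{sec:wp}, Brakke flows in \S\ref{sec:brakke} and counterexamples in \S\ref{sec:examples}. A cut-off construction is deferred to the appendix.

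\paragraph{Notation and conventions}
\begin{itemize}[nosep]
\item We fix $1\le n<d$, $T>0$ and $p\in(1,\infty)$, and put $p'=p/(p-1)$. The volume of the unit ball of $\R^n$ is $\omega_n$.
\item We write $C^\infty=C^\infty(\R\times\R^d)$. All our measures have compact support, so these are admissible test functions. The symbol $\nabla$ is the gradient in $x\in\R^d$.
\item We set $Q_r(t,x)=(t-r^p,t+r^p)\times B_r(x)$. The $n$-dimensional parabolic Hausdorff measure is
\[\mathcal P^n(N)=\lim_{\delta\to0}\inf\Big\{\sum_jr_j^n:N\subset\bigcup_jQ_{r_j}(t_j,x_j),\ r_j<\delta\Big\}.\]
\item We write $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$, where $\phi$ is the standard mollifier. It is even, positive exactly on $B_1$, and satisfies $|\nabla\phi|\le C_\vartheta\phi^\vartheta$ for every $\vartheta\in(0,1)$.
\end{itemize}

\part{Theory}

\section{Weakly evolving surfaces and the space $L^p_X$}\label{sec:surfaces}
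We describe a moving surface by its area measures $\mu_t$, and refer to \cite{Simon} for rectifiable varifolds. The tangential gradient $\sgrad$ and divergence $\sgrad\cdot$ are taken with respect to the approximate tangent planes.

\begin{ass}[Weakly evolving surface]\label{ass:surface}
The measure $d\mu=d\mu_t\,dt$ has compact support in $[0,T]\times\R^d$, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For almost every $t$, we have $\mu_t=\theta\,\mathcal H^n|_{\Gamma(t)}$ with $\Gamma(t)$ countably $n$-rectifiable and $\theta\ge1$. Moreover $\mu_t(B_r(x))\le Mr^n$ for all balls, with $M$ independent of $t$.
\item There is $\bH\in L^p(\mu;\R^d)$ such that, for almost every $t$,
\[\int\sgrad\cdot Y\,d\mu_t=-\int\bH\cdot Y\,d\mu_t\qquad\forall Y\in C^1(\R^d;\R^d).\]
\item There are $\bw\in L^{p'}(\mu;\R^d)$ and a finite signed measure $\sigma$ such that, with $\dot\varphi:=\partial_t\varphi+\bw\cdot\nabla\varphi$,
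\begin{equation}\label{eq:sigma}
\int\dot\varphi\,d\mu=-\int\varphi\,d\sigma\qquad\forall\varphi\in C^\infty.
\end{equation}
\end{enumerate}
\end{ass}

This assumption is in force from now on. By \eqref{eq:sigma}, $\spt\sigma\subset\spt\mu$, and $t\mapsto\int\psi\,d\mu_t$ has bounded variation for smooth $\psi$. We let $\mu_0$ and $\mu_T$ be the essential one-sided limits of $\mu_t$ at the ends of $(0,T)$. Then
\begin{equation}\label{eq:decomp}
\sigma=\delta_0\otimes\mu_0+g\mu+\sigma^s-\delta_T\otimes\mu_T,
\end{equation}
where $g\in L^1(\mu)$, and $\sigma^s$ is singular with respect to $\mu$ and concentrated on $\{0<t<T\}$.

\begin{remark}
For a smooth evolution, $g=\sgrad\cdot\bw$ and $\sigma^s=0$. In general $\sigma^s$ records abrupt gains and losses of area. For $p=2$, integer $\theta$ and normal $\bw$, Assumption \ref{ass:surface} describes an $L^2$-flow in the sense of Mugnai and R\"oger \cite{MR} with bounded area ratios.
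\end{remark}

\begin{defn}[The spaces $L^p_X$ and $V$]
Let $L^p_X$ be the closure of $\{(\varphi,\sgrad\varphi):\varphi\in C^\infty\}$ in $L^p(\mu;\R^{1+d})$. We write its elements as $(u,\sgrad u)$, or just $u$, and set $V=L^p_X\cap L^\infty(\mu)$.
\end{defn}

The space $L^p_X$ is reflexive. It is stable under multiplication by smooth functions and under composition with smooth Lipschitz functions, with the usual product and chain rules. By truncation, each $u\in V$ is a limit in $L^p_X$ of smooth functions bounded by $2\|u\|_\infty$ (by $1$, if $u=0$). Hence
\begin{equation}\label{eq:ibp}
\int\sgrad u\cdot Y\,d\mu=-\int u\,(\sgrad\cdot Y+\bH\cdot Y)\,d\mu\qquad\forall u\in V,\ Y\in(C^\infty)^d.
\end{equation}
In particular $u=0$ forces $\sgrad u=0$, which justifies the notation.

\subsection{Double points}
The next definition expresses that, near a given point, the surface has fewer than two sheets at every scale at which its mean curvature is negligible.

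\begin{defn}[Simple and double points]\label{def:simple}
A point $(t_0,x_0)\in\R\times\R^d$ is \emph{simple}, with constant $\delta\in(0,1)$, if for almost every $t\in(t_0-\delta,t_0+\delta)$, all $x\in B_\delta(x_0)$ and all $r\in(0,\delta)$,
\begin{equation}\label{eq:simple}
\int_{B_{r/\delta}(x)}|\bH|\,d\mu_t\le\delta^2r^{n-1}\quad\Longrightarrow\quad\mu_t(B_r(x))\le(2-\delta)\omega_nr^n.
\end{equation}
Points that are not simple for any $\delta$ are \emph{double points}. They form the set $D$.
\end{defn}

All points close to a simple point with constant $\delta$ are simple with constant $\delta/2$. Thus $D$ is a compact subset of $\spt\mu$. It is empty for the embedded $C^2$ surfaces of \cite{ACDE}. It is also empty for smoothly moving surfaces with triple junctions, where the area ratio is close to $3/2$.

\begin{ass}[Few double points]\label{ass:D}
We have $\mathcal P^n(D)=0$.
\end{ass}

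Our only tool from geometric measure theory in Part I is the weighted monotonicity inequality \cite[\S\S17--18]{Simon}. For almost every $t$, all nonnegative $\psi\in C^1(\R^d)$, all $y$ and $0<s<R$, it states that
\begin{equation}\label{eq:mono}
s^{-n}\int_{B_s(y)}\psi\,d\mu_t\le R^{-n}\int_{B_R(y)}\psi\,d\mu_t+\int_s^R\tau^{-n}\int_{B_\tau(y)}\big(|\sgrad\psi|+\psi|\bH|\big)\,d\mu_t\,d\tau.
\end{equation}

\begin{lem}[Two-point estimate]\label{lem:twopoint}
A simple point has a neighbourhood $U$ with the following property. For every $u\in V$ there is $G\in L^p(\mu)$ such that
\[|u(t,y)-u(t,z)|\le|y-z|\big(G(t,y)+G(t,z)\big)\]
for all $(t,y),(t,z)\in U$ outside a $\mu$-null set, and
\[\|G\|_{L^p(\mu)}\le C\big(\|\sgrad u\|_{L^p(\mu)}+\|u\|_\infty\|\bH\|_{L^p(\mu)}\big).\]
The size of $U$ and the constant $C$ depend only on $n,d,p,M$ and $\delta$.
\end{lem}

\begin{proof}
Choose $L$ with $(2-\delta)(1+1/L)^n\le2-\delta/2$, and let $U=(t_0-\delta,t_0+\delta)\times B_{\delta/(2L+2)}(x_0)$. Suppose first that $u$ is smooth and $|u|\le K$. Put
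\[\Psi=2\big(|\sgrad u|+K|\bH|\big),\qquad\Psi^*(t,y)=\sup_{s>0}s^{-n}\int_{B_s(y)}\Psi\,d\mu_t.\]
The function $\Psi^*$ is at most $M$ times the centred maximal function of $\Psi$ with respect to $\mu_t$. The Besicovitch maximal theorem therefore gives $\|\Psi^*\|_{L^p(\mu)}\le C\|\Psi\|_{L^p(\mu)}$.

Fix $t$ and omit it from the notation. Let $y,z$ be points of the time slice of $U$ at which $\mu_t$ has density at least one, with $\ell:=u(y)-u(z)>0$. Choose $\beta\in C^1(\R;[0,\ell])$ with $\beta(u(z))=0$, $\beta(u(y))=\ell$ and $|\beta'|\le2$. Set $R=L|y-z|$ and $r=(L+1)|y-z|<\delta$. We apply \eqref{eq:mono} to $\beta(u)$ at $y$ and to $\ell-\beta(u)$ at $z$, let $s\to0$, and add. Both balls of radius $R$ lie in $B_r(y)$, and the two functions sum to $\ell\le 2K$. Hence
\[2\omega_n\ell\le\ell R^{-n}\mu_t(B_r(y))+R\big(\Psi^*(y)+\Psi^*(z)\big).\]
If $\mu_t(B_r(y))\le(2-\delta)\omega_nr^n$, the first term on the right can be absorbed, and
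\[\ell\le\frac{2R}{\delta\omega_n}\big(\Psi^*(y)+\Psi^*(z)\big).\]
Otherwise the hypothesis in \eqref{eq:simple} fails, so $\Psi^*(y)\ge2K\delta^{n+2}/r$ and $\ell\le2K\le\delta^{-n-2}r\Psi^*(y)$. In both cases the claim holds with $G=C\Psi^*$.

For general $u\neq0$, approximate by smooth functions bounded by $K=2\|u\|_\infty$. The functions $\Psi$ converge in $L^p(\mu)$, hence by sublinearity so do the functions $\Psi^*$. We conclude along an almost everywhere convergent subsequence.
\end{proof}

\subsection{Local averages}
For $u\in L^\infty(\mu)$ and $y\in\R^d$, define
\begin{equation}\label{eq:averages}
m(t,y)=\int\phi_\eps(x-y)\,d\mu_t(x),\qquad a(t,y)=\int u(t,x)\phi_\eps(x-y)\,d\mu_t(x),\qquad\bar u=\frac am,
\end{equation}
with $\bar u=0$ where $m=0$. We measure the distance of $u$ from its averages by
\[E_\eps(t,x)=\Big(\int|u(t,x)-\bar u(t,y)|^p\phi_\eps(x-y)\,dy\Big)^{1/p}\le2\|u\|_\infty.\]
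The bound $|\nabla\phi|\le C\phi^{q/p}$ and H\"older's inequality give
\begin{equation}\label{eq:kernel}
\int|u(t,x)-\bar u(t,y)|^q|\nabla\phi_\eps(x-y)|\,dy\le C_q\,\eps^{-1}E_\eps(t,x)^q\qquad\text{for }1\le q<p.
\end{equation}
At a fixed time we also have the identity
\begin{equation}\label{eq:variance}
\iint(u(x)-\bar u(y))^2\phi_\eps(x-y)\,dy\,d\mu_t(x)=\int u^2\,d\mu_t-\int\frac{a^2}m\,dy.
\end{equation}
This quadratic form is bounded by $\|u\|^2_{L^2(\mu_t)}$, and tends to zero with $\eps$ when $u$ is continuous. It therefore tends to zero for all $u\in L^2(\mu_t)$. This observation applies equally at $t=0$ and $t=T$. Away from $D$ there is a rate.

\begin{lem}\label{lem:averages}
Let $S$ be a compact set disjoint from $D$. For all small $\eps$ and all $u\in V$,
\[\|E_\eps\|_{L^p(S,\mu)}\le C\eps\big(\|\sgrad u\|_{L^p(\mu)}+\|u\|_\infty\|\bH\|_{L^p(\mu)}\big).\]
The constant and the range of $\eps$ depend only on $n,d,p,M,S$ and the constants $\delta$ of the points of $S$.
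\end{lem}

\begin{proof}
By a finite covering we may assume that $S$ is a compact subset of one neighbourhood $U$ from Lemma \ref{lem:twopoint}. For $\mu$-almost every $(t,x)\in S$ and for $|y-x|<\eps$, Jensen's inequality gives
\[|u(t,x)-\bar u(t,y)|^p\le C\eps^p\Big(G(t,x)^p+\frac1{m(t,y)}\int G(t,x')^p\phi_\eps(x'-y)\,d\mu_t(x')\Big).\]
Multiply by $\phi_\eps(x-y)$ and integrate in $(t,x)\in S$ and in $y$. Each of the two terms contributes at most $C\eps^p\int G^p\,d\mu$.
\end{proof}

\section{Time derivatives on weakly evolving surfaces}\label{sec:derivative}
\subsection{Definition of the weak material derivative}
Derivatives will lie in the space $\mathcal F$ of functionals on $C^\infty$ of the form
\begin{equation}\label{eq:F}
\langle F,\varphi\rangle=\int\big(f_0\varphi+\mathbf f\cdot\sgrad\varphi\big)\,d\mu,\qquad f_0\in L^1(\mu),\quad\mathbf f\in L^{p'}(\mu;\R^d),
\end{equation}
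normed as a quotient of $L^1\times L^{p'}$. By bounded approximation, \eqref{eq:F} defines $\langle F,v\rangle$ unambiguously for $v\in V$.

Every continuous linear functional on $\mathcal F$ has the form $F\mapsto\langle F,v\rangle$ with $v\in V$. Indeed, it is given by a pair in $L^\infty\times L^p$ that annihilates all $(f_0,\mathbf f)$ representing zero. Taking $f_0\in L^{p'}$ and using the Hahn--Banach theorem, we see that this pair belongs to $L^p_X$.

The following is the definition of \cite{AES,ACDE}, with the term containing $\sgrad\cdot\bw$ replaced by $\sigma$.

\begin{defn}[Weak material derivative]
The space $\W$ consists of all $u\in L^\infty(\mu+|\sigma|)$ that belong to $V$ and for which the functional
\begin{equation}\label{eq:weakder}
\langle\dot u,\varphi\rangle:=-\int u\dot\varphi\,d\mu-\int u\varphi\,d\sigma,\qquad\varphi\in C^\infty,
\end{equation}
belongs to $\mathcal F$.
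\end{defn}

By \eqref{eq:sigma}, smooth functions belong to $\W$ and the two meanings of $\dot u$ agree. By \eqref{eq:decomp}, an element of $\W$ has values $u(0)\in L^\infty(\mu_0)$ and $u(T)\in L^\infty(\mu_T)$. It also has values $|\sigma^s|$-almost everywhere, which are those carried by the area that is abruptly gained or lost.

Let $\dot u$ be represented by $(f_0,\mathbf f)$. We insert cut-offs in time into \eqref{eq:weakder}, first for a countable $C^1$-dense family of test functions. This gives a set $I\subset(0,T)$ of full measure, containing no time charged by $|\sigma|$, such that
\begin{equation}\label{eq:slice}
\int u\varphi\,d\mu_s=\int_{\{t<s\}}\big(u\dot\varphi+f_0\varphi+\mathbf f\cdot\sgrad\varphi\big)\,d\mu+\int_{\{t<s\}}u\varphi\,d\sigma\qquad\forall s\in I,\ \varphi\in C^\infty.
\end{equation}
We choose $I$ so that the same holds for constants. It follows that $s\mapsto u(s)\mu_s$ and $s\mapsto\mu_s$ are weakly continuous on $I\cup\{0,T\}$.

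\subsection{The transport theorem}
For $u,v\in\W$ and $\varphi\in C^\infty$, the error in the localised form of \eqref{eq:classical} is
\[\mathcal R(u,v;\varphi):=\langle\dot u,v\varphi\rangle+\langle\dot v,u\varphi\rangle+\int uv\dot\varphi\,d\mu+\int uv\varphi\,d\sigma.\]
It vanishes if $u$ and $v$ are smooth. The main result of Part I is that, in general, it is carried by $\sigma^s$ and has a definite sign relative to it.

\begin{theorem}[Transport theorem]\label{thm:transport}
Let Assumption \ref{ass:D} hold. For every $u\in\W$ there is a unique $e(u)\in L^\infty(|\sigma^s|)$ such that
\begin{equation}\label{eq:transport}
\mathcal R(u,u;\varphi)=\int e(u)\varphi\,d\sigma^s\qquad\forall\varphi\in C^\infty.
\end{equation}
On any open set where $|u|\le K$ holds $(\mu+|\sigma|)$-almost everywhere, we have $0\le e(u)\le4K^2$.

In particular, if $\sigma^s=0$, then for all $u,v\in\W$ the function $t\mapsto\int uv\,d\mu_t$ has an absolutely continuous representative on $[0,T]$, and \eqref{eq:classical} holds with $g$ in place of $\sgrad\cdot\bw$.
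\end{theorem}

\begin{proof}
Uniqueness of $e(u)$ is clear. The last assertion follows from \eqref{eq:transport} by polarising and taking $\varphi=\varphi(t)$. We construct $e(u)$ in five steps.

\emph{Step 1: a regularised identity.} Let $j_h$ be the standard mollifier in time. Put $J(t,x)=j_h(t)\phi_\eps(x)$ and $J_z=J(\cdot-z)$ for $z\in\R^{1+d}$, and define
\[m_h(z)=\int J_z\,d\mu,\qquad a_h(z)=\int uJ_z\,d\mu,\qquad\bar u_h=a_h/m_h,\]
with $\bar u_h=0$ where $m_h=0$. The functions $a_h$ and $m_h$ are smooth and $|a_h|\le\|u\|_\infty m_h$, so their first derivatives vanish on $\{m_h=0\}$. Hence $\bar u_h^2m_h$ is $C^1$, with
\[\partial_t(\bar u_h^2m_h)=2\bar u_h\partial_ta_h-\bar u_h^2\partial_tm_h.\]
Testing \eqref{eq:weakder} and \eqref{eq:sigma} with $J_z$ gives
\[\partial_ta_h(z)=\langle\dot u,J_z\rangle+\int u\,\bw\cdot\nabla J_z\,d\mu+\int uJ_z\,d\sigma,\qquad\partial_tm_h(z)=\int\bw\cdot\nabla J_z\,d\mu+\int J_z\,d\sigma.\]
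We substitute these expressions, use $2\bar u_hu-\bar u_h^2=u^2-(u-\bar u_h)^2$, and integrate against $\varphi(z)\,dz$. The result is
\begin{equation}\label{eq:reg}
\begin{split}
&2\langle\dot u,J*(\bar u_h\varphi)\rangle+\int J*(\bar u_h^2\partial_t\varphi)\,d\mu+\int u^2\,\bw\cdot\nabla(J*\varphi)\,d\mu+\int u^2\,J*\varphi\,d\sigma\\
&\qquad=\iint(u-\bar u_h(z))^2\varphi(z)\,\bw\cdot\nabla J_z\,dz\,d\mu+\iint(u-\bar u_h(z))^2\varphi(z)J_z\,dz\,d\sigma.
\end{split}
\end{equation}

\emph{Step 2: the limit $h\to0$.} Let $t\in I\cup\{0,T\}$, $x\in\spt\mu_t$ and $|y-x|<\eps$. Then $m(t,y)>0$. By the weak continuity noted after \eqref{eq:slice},
\begin{equation}\label{eq:hlimit}
\sup_{|s-t|<h}|\bar u_h(s,y)-\bar u(t,y)|\to0\qquad\text{as }h\to0.
\end{equation}
By dominated convergence, every term of \eqref{eq:reg} except the last converges to the corresponding expression with $\bar u$ in place of $\bar u_h$ and the spatial kernel $\phi_\eps$ in place of $J$. In particular, $J*(\bar u_h\varphi)$ converges boundedly and in $L^p_X$ to $\psi_\eps:=\phi_\eps*(\bar u\varphi)$.

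\emph{Step 3: the limit $\eps\to0$ away from $D$.} Suppose that $\spt\varphi$ has a compact neighbourhood $S$ disjoint from $D$. For small $\eps$ all the integrands vanish outside $S$, and $\|E_\eps\|_{L^p(S,\mu)}\le C\eps$ by Lemma \ref{lem:averages}. Using \eqref{eq:kernel} with $q=1$, we have
\begin{equation}\label{eq:psi}
|\psi_\eps-u\,\phi_\eps*\varphi|\le CE_\eps,\qquad|\nabla\psi_\eps-u\,\nabla(\phi_\eps*\varphi)|\le C\eps^{-1}E_\eps.
\end{equation}
Thus the $\psi_\eps$ are bounded in $L^\infty$ and in $L^p_X$, and converge to $u\varphi$ in measure. They therefore converge weakly in $L^p_X$, and $\langle\dot u,\psi_\eps\rangle\to\langle\dot u,u\varphi\rangle$. Similarly $\phi_\eps*(\bar u^2\partial_t\varphi)\to u^2\partial_t\varphi$ in $L^1(\mu)$. So the left-hand side of \eqref{eq:reg} tends to $\mathcal R(u,u;\varphi)$.

Now fix $q$ with $1<q<\min(p,2)$. Since $u$ is bounded, \eqref{eq:kernel} bounds the first term on the right-hand side of \eqref{eq:reg}, after $h\to0$, by
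\[C\int_S\eps^{-1}E_\eps^q|\bw|\,d\mu\le C\|\eps^{-1}E_\eps\|_{L^p(S,\mu)}\|E_\eps^{q-1}\bw\|_{L^{p'}(S,\mu)}.\]
This tends to zero, because $E_\eps$ is bounded and tends to zero in measure on $S$.

\emph{Step 4: the last term.} This term differs by $O(\eps+h)$ from $\int e_{\eps,h}\varphi\,d\sigma$, where
\[e_{\eps,h}=\int(u-\bar u_h(z))^2J_z\,dz.\]
Let $e$ be a weak-$*$ limit of these functions in $L^\infty(|\sigma|)$, taken along subsequences first as $h\to0$ and then as $\eps\to0$. It does not depend on $\varphi$, and it satisfies the stated local bounds. By \eqref{eq:hlimit} and the observation following \eqref{eq:variance}, $e$ vanishes almost everywhere with respect to $|g|\mu$, $\delta_0\otimes\mu_0$ and $\delta_T\otimes\mu_T$. This proves \eqref{eq:transport} for all $\varphi$ that vanish near $D$.

\emph{Step 5: removal of $D$.} Let $\zeta_k$ be the cut-offs of Lemma \ref{lem:cutoff} for the set $D$, and apply \eqref{eq:transport} to $\varphi(1-\zeta_k)$. By that lemma, $(\mu+|\sigma|)(D)=0$, the functions $u\varphi\zeta_k$ tend to zero boundedly and in $L^p_X$, and the material derivative of $\varphi\zeta_k$ tends to zero in $L^1(\mu)$. Hence $\mathcal R(u,u;\varphi\zeta_k)\to0$ and $\int e\varphi\zeta_k\,d\sigma^s\to0$, which completes the proof.
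\end{proof}

\subsection{Density of smooth functions}
We keep Assumption \ref{ass:D} and define
\[\W_0:=\{u\in\W:e(u)=0\},\]
so that $\W_0=\W$ whenever $\sigma^s=0$. By \eqref{eq:transport}, $e$ is a nonnegative quadratic form with values in $L^\infty(|\sigma^s|)$. The Cauchy--Schwarz inequality shows that $\W_0$ is a subspace and that
\begin{equation}\label{eq:product}
\mathcal R(u,v;\varphi)=0\qquad\forall u\in\W_0,\ v\in\W,\ \varphi\in C^\infty.
\end{equation}

\begin{theorem}[Density and chain rule]\label{thm:density}
A function $u\in\W$ belongs to $\W_0$ if and only if there are uniformly bounded $\varphi_k\in C^\infty$ with
\[\varphi_k\to u\ \text{ in }L^p_X\text{ and in }L^1(|\sigma|),\qquad\dot\varphi_k\to\dot u\ \text{ in }\mathcal F.\]
In this case $\beta(u)\in\W_0$ for all $\beta\in C^\infty(\R)$, and its material derivative is $\varphi\mapsto\langle\dot u,\beta'(u)\varphi\rangle$.
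\end{theorem}

\begin{proof}
If such $\varphi_k$ exist, we pass to the limit in $\mathcal R(\varphi_k,\varphi_k;\varphi)=0$ and obtain $e(u)=0$.

Conversely, let $u\in\W_0$ and put $\sigma'=\sigma-g\mu$. Consider a continuous functional on $L^p_X\times L^1(|\sigma'|)\times\mathcal F$ that vanishes on all triples $(\varphi,\varphi,\dot\varphi)$ with $\varphi\in C^\infty$. It is given by $F\in(L^p_X)^*\subset\mathcal F$, $\hat v\in L^\infty(|\sigma'|)$ and $v\in V$ with
\[\langle F,\varphi\rangle+\int\hat v\varphi\,d\sigma'+\int v\dot\varphi\,d\mu=0\qquad\forall\varphi\in C^\infty.\]
As $\sigma'$ and $\mu$ are mutually singular, $v$ and $\hat v$ define a single function $v\in L^\infty(\mu+|\sigma|)$. The identity says that $v\in\W$ and $\dot v=F-gv$. The value of the functional at $(u,u,\dot u)$ is therefore $\mathcal R(u,v;1)$, which is zero by \eqref{eq:product}. By the Hahn--Banach theorem, $(u,u,\dot u)$ is a limit of triples $(\varphi_k,\varphi_k,\dot\varphi_k)$.

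Choose representatives $(f_{0,k},\mathbf f_k)$ of $\dot\varphi_k$ that converge in $L^1\times L^{p'}$. Let $\beta$ be smooth, with $\beta,\beta',\beta''$ bounded; this is no restriction since $u$ is bounded. The material derivative of $\beta(\varphi_k)$ is represented by
\[\big(\beta'(\varphi_k)f_{0,k}+\beta''(\varphi_k)\mathbf f_k\cdot\sgrad\varphi_k,\ \beta'(\varphi_k)\mathbf f_k\big).\]
This pair converges in $L^1\times L^{p'}$ to a representative of $\varphi\mapsto\langle\dot u,\beta'(u)\varphi\rangle$. Also $\beta(\varphi_k)\to\beta(u)$ boundedly, in $L^p_X$ and in $L^1(|\sigma|)$. This proves the chain rule. Taking $\beta$ equal to the identity near the range of $u$ gives the bounded approximation.
\end{proof}

The next result shows that membership of $\W_0$ ties the values of $u$ on $\sigma^s$ to its values nearby.

\begin{cor}\label{cor:traces}
\begin{enumerate}[label=(\roman*)]
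\item Let $u\in\W_0$ and $b\in\R$. If $u\le b$ holds $\mu$-almost everywhere in an open set $O$, then it holds $|\sigma|$-almost everywhere in $O$.
\item Let $N$ be compact with $\mathcal P^n(N)=0$. If $u\in\W$ has a representative that is continuous on $(\spt\mu\cap\{t>0\})\setminus N$, then $u\in\W_0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take a smooth $\beta$ that is zero on $(-\infty,b]$ and positive elsewhere. The chain rule and \eqref{eq:weakder} give $\int\beta(u)\varphi\,d\sigma=0$ for all $\varphi\in C_c^\infty(O)$.

For (ii), note that $e(u)=e(u-b)$ for constants $b$. The local bound in Theorem \ref{thm:transport} then shows that $e(u)$ is arbitrarily small near each point of continuity. Finally, $|\sigma|(N)=0$ by Lemma \ref{lem:cutoff}.
\end{proof}

\section{The Aubin--Lions lemma on varying surfaces}\label{sec:AL}
In approximation schemes for free boundary problems, the surface changes along the sequence. For compactness results of this kind on moving domains, see \cite{Moussa,MC}. In our setting the local averages give a short proof.

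\begin{theorem}[Aubin--Lions lemma]\label{thm:AL}
Let $\mu^k$ satisfy Assumption \ref{ass:surface} with supports in a fixed compact set and with $M$, $\|\bH^k\|_{L^p}$, $\|\bw^k\|_{L^{p'}}$ and $|\sigma^k|(\R^{1+d})$ bounded. Suppose that $\mu^k\rightharpoonup\mu$, and that $\mu$-almost every point is simple for all $\mu^k$ with a constant independent of $k$.

Let $u_k$ belong to the space $\W$ of $\mu^k$, with $\|u_k\|_\infty+\|u_k\|_{L^p_X}+\|\dot u_k\|_{\mathcal F}\le K$. Then there is $u\in L^\infty(\mu)$ such that, along a subsequence,
\[\beta(u_k)\mu^k\rightharpoonup\beta(u)\mu\qquad\forall\beta\in C(\R).\]
If $\mu^k=\mu$ for all $k$, the subsequence converges in $L^q(\mu)$ for every $q<\infty$.
\end{theorem}

\begin{proof}
Along a subsequence, $u_k\mu^k\rightharpoonup u\mu$ with $|u|\le K$. Fix $\eps$ and define $a_k,m_k$ and $a,m$ by \eqref{eq:averages}. By \eqref{eq:slice}, $a_k(\cdot,y)$ and $m_k(\cdot,y)$ are bounded in $BV(0,T)$ for each $y$. They therefore converge in $L^1(0,T)$ to $a(\cdot,y)$ and $m(\cdot,y)$. The function $a^2/m$ is Lipschitz on the cone $\{|a|\le Km\}$, so
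\begin{equation}\label{eq:ALconv}
\iint\frac{a_k^2}{m_k}\,dy\,dt\to\iint\frac{a^2}m\,dy\,dt\le\int u^2\,d\mu.
\end{equation}

The points that are simple uniformly in $k$ form an open set of full $\mu$-measure. Given $\eta>0$, this set contains a compact $S$ with $\mu^k(\R^{1+d}\setminus S)<\eta$ for large $k$. By \eqref{eq:variance} and Lemma \ref{lem:averages}, for small $\eps$,
\[\int u_k^2\,d\mu^k\le\iint\frac{a_k^2}{m_k}\,dy\,dt+C_S\eps+4K^2\eta.\]
Letting $k\to\infty$, $\eps\to0$ and $\eta\to0$ in turn gives $\limsup_k\int u_k^2\,d\mu^k\le\int u^2\,d\mu$. Hence, for all continuous $\psi$,
\[\limsup_k\int(u_k-\psi)^2\,d\mu^k\le\int(u-\psi)^2\,d\mu.\]
Both conclusions follow on choosing $\psi$ close to $u$ in $L^2(\mu)$ with $|\psi|\le K$.
\end{proof}

\part{Applications}

\section{Well-posedness for monotone equations}\label{sec:wp}
Let $\mathbf A(t,x,\xi)$ be Borel in $(t,x)$, and continuous and monotone in $\xi\in\R^d$. Suppose that, for some $C_A>0$,
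\[\mathbf A(t,x,\xi)\cdot\xi\ge C_A^{-1}|\xi|^p,\qquad|\mathbf A(t,x,\xi)|\le C_A(1+|\xi|^{p-1}).\]
Define $\langle Au,v\rangle=\int\mathbf A(t,x,\sgrad u)\cdot\sgrad v\,d\mu$. The model case is the $p$-Laplace--Beltrami operator. We consider
\begin{equation}\label{eq:pde}
\dot u+Au+cu=f\quad\text{in }\mathcal F,\qquad u(0)=u_0.
\end{equation}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let Assumption \ref{ass:D} hold and suppose that $\sigma^s\le0$. Let $c\in L^1(\mu)$ satisfy $c\ge\max(g,0)-C_0$ for some $C_0\ge0$. For all $f\in L^\infty(\mu)$ and $u_0\in L^\infty(\mu_0)$, problem \eqref{eq:pde} has exactly one solution $u\in\W_0$. It is nonnegative if $f$ and $u_0$ are. Two solutions $u,v$ with the same $f$ satisfy, for almost every $t$,
\begin{equation}\label{eq:contraction}
\int(u-v)^2\,d\mu_t\le e^{2C_0t}\int(u_0-v_0)^2\,d\mu_0.
\end{equation}
\end{theorem}

The theorem covers $c=0$ when the rate of expansion $g$ is bounded above. It covers the conservative equation, $c=g$, when $g$ is bounded below. Some restriction of the latter kind is needed for bounded solutions, since a conserved density blows up on a sphere that shrinks to a point.

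\begin{eg}[Membranes with Willmore energy below $8\pi$]
Let $n=p=2$, let $\theta$ be integer valued, and suppose that $\frac14\int|\bH|^2\,d\mu_t\le W<8\pi$ for almost every $t$. Simon's monotonicity identity \cite{Simon93}, which holds for integral varifolds by \cite[Appendix A]{KuS}, gives
\[r^{-2}\mu_t(B_r(x))\le\frac1{16}\int|\bH|^2\,d\mu_t+\frac1{2r}\int_{B_r(x)}|\bH|\,d\mu_t.\]
Under the hypothesis in \eqref{eq:simple}, the right-hand side is at most $W/4+\delta^2/2$. This is less than $(2-\delta)\pi$ for small $\delta$, so $D=\emptyset$. If the membrane is inextensible, so that $g=0$ and $\sigma^s=0$, the advection--diffusion equation is thus well posed in $\W$. The velocity need only be square integrable.
\end{eg}

\subsection{Proof of well-posedness}
\paragraph{Uniqueness and stability.} The difference $z=u-v$ belongs to $\W_0$. We write out $\mathcal R(z,z;\varphi)=0$ for nonnegative $\varphi=\varphi(t)$, and use the monotonicity of $A$, the sign of $\sigma^s$ and the bound $g-2c\le2C_0$. This gives
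\[-\int z^2\partial_t\varphi\,d\mu\le\varphi(0)\int z(0)^2\,d\mu_0+2C_0\int z^2\varphi\,d\mu,\]
and \eqref{eq:contraction} follows. If $u_0=v_0$, then $z=0$ $\mu$-almost everywhere, so $\dot z=0$. By \eqref{eq:weakder}, $z=0$ also $|\sigma|$-almost everywhere.

\paragraph{The regularised problem.} For existence we use elliptic regularisation, as in \cite{Lions}. The substitution $u=e^{\lambda t}\tilde u$ preserves $\W_0$ and the hypotheses on $\mathbf A$, and adds $\lambda$ to $c$. So we may assume $c\ge\max(g,0)+1$. Set
\[\tau=c\mu+\delta_0\otimes\mu_0,\qquad\nu=\tau+|\sigma|.\]
Then $\tau\ge\mu$ and $\tau\ge\sigma^+$, and hence $\tau-\frac12\sigma\ge\frac14\nu$.

Let $\mathcal E$ be the closure of $\{(\varphi,\varphi,\dot\varphi):\varphi\in C^\infty\}$ in $L^p_X\times L^2(\nu)\times L^{p'}(\mu)$. We write its elements as $u$, with third component $\dot u$; they satisfy \eqref{eq:weakder}. If $\gamma$ is smooth and Lipschitz with primitive $\hat\gamma$, approximation shows that $\gamma(u)\in\mathcal E$, with the usual chain rules, and that
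\begin{equation}\label{eq:Echain}
\int\gamma(u)\dot u\,d\mu=-\int\hat\gamma(u)\,d\sigma.
\end{equation}
For $\eps>0$ we look for $u=u_\eps\in\mathcal E$ such that, for all $v\in\mathcal E$,
\begin{equation}\label{eq:elliptic}
\eps\int\big(|\dot u|^{p'-2}\dot u\dot v+|u|^{p-2}uv\big)\,d\mu+\int\dot uv\,d\mu+\int uv\,d\tau+\langle Au,v\rangle=\int fv\,d\mu+\int u_0v(0)\,d\mu_0.
\end{equation}
By \eqref{eq:Echain}, the bilinear part has the quadratic form $\int u^2\,d(\tau-\frac12\sigma)\ge\frac14\int u^2\,d\nu$. The left-hand side thus defines a bounded, hemicontinuous, monotone and coercive operator on the reflexive space $\mathcal E$. The Browder--Minty theorem provides $u_\eps$.

\paragraph{A priori estimates.} Let $b\ge0$ be an upper bound for $f$ and $u_0$. Take $\gamma$ nondecreasing, zero on $(-\infty,b]$ and positive elsewhere, with $\hat\gamma(b)=0$. We test \eqref{eq:elliptic} with $\gamma(u_\eps)$. The terms containing $\eps$ or $A$ are nonnegative, and the right-hand side is at most $b\int\gamma(u_\eps)\,d\tau$. By \eqref{eq:Echain} and $\sigma^+\le\tau$,
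\[\int\big((u_\eps-b)\gamma(u_\eps)-\hat\gamma(u_\eps)\big)\,d\tau+\int\hat\gamma(u_\eps)\,d\sigma^-\le0.\]
Both integrands are zero where $u_\eps\le b$ and positive elsewhere. So $u_\eps\le b$ holds $\nu$-almost everywhere. The same argument gives lower bounds. Hence $u_\eps$ is bounded in $L^\infty(\nu)$, and is nonnegative for nonnegative data. Testing with $u_\eps$ then bounds $\|u_\eps\|_{L^p_X}$ and $\eps\|\dot u_\eps\|_{L^{p'}}^{p'}$.

\paragraph{Passage to the limit.} Along a subsequence, $u_\eps\to u$ weakly-$*$ in $L^\infty(\nu)$ and weakly in $L^p_X$, and $Au_\eps\rightharpoonup\chi$ in $(L^p_X)^*$. For smooth test functions the terms containing $\eps$ vanish in the limit, which leaves
\[-\int u\dot\varphi\,d\mu+\int u\varphi\,d(\tau-\sigma)+\langle\chi,\varphi\rangle=\int f\varphi\,d\mu+\int u_0\varphi(0)\,d\mu_0.\]
The measure $\tau-\sigma$ vanishes on $\{t=0\}$, so we may redefine $u(0):=u_0$. Then $u\in\W$ and $\dot u+\chi+cu=f$.

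It remains to show that $e(u)=0$ and $\chi=Au$. Testing \eqref{eq:elliptic} with $u_\eps$ and using $u_0u_\eps(0)-\frac12u_\eps(0)^2\le\frac12u_0^2$ gives
\[\langle Au_\eps,u_\eps\rangle\le\int fu_\eps\,d\mu+\frac12\int u_0^2\,d\mu_0-\int_{\{t>0\}}u_\eps^2\,d\big(\tau-\tfrac12\sigma\big).\]
By weak lower semicontinuity and Theorem \ref{thm:transport} with $\varphi=1$,
\[\limsup_{\eps\to0}\langle Au_\eps,u_\eps\rangle\le\int(fu-cu^2)\,d\mu+\frac12\int u^2\,d\sigma=\langle\chi,u\rangle+\frac12\int e(u)\,d\sigma^s.\]
On the other hand, $\langle Au_\eps-Au,u_\eps-u\rangle\ge0$ gives $\liminf\langle Au_\eps,u_\eps\rangle\ge\langle\chi,u\rangle$. Since $e(u)\ge0$ and $\sigma^s\le0$, we conclude that $e(u)=0$ and $\langle Au_\eps,u_\eps\rangle\to\langle\chi,u\rangle$. Minty's argument now gives $\chi=Au$. This proves Theorem \ref{thm:wp}.\qed

\section{The heat equation on Brakke flows}\label{sec:brakke}
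In this section $p=2$. An \emph{integral Brakke flow} is a family of Radon measures $\mu_t$ that, for almost every $t$, are integral $n$-varifolds with mean curvature $\bH\in L^2(\mu_t)$, and that satisfy
\begin{equation}\label{eq:brakke}
\int\varphi\,d\mu_{s'}-\int\varphi\,d\mu_s\le\int_s^{s'}\!\!\int\big(\partial_t\varphi+\bH\cdot\nabla\varphi-|\bH|^2\varphi\big)\,d\mu_t\,dt
\end{equation}
for $0\le s<s'\le T$ and nonnegative $\varphi\in C^1_c$. As before, we replace $\mu_0$ and $\mu_T$ by one-sided limits and put $\mu_t=0$ for $t>T$. This preserves \eqref{eq:brakke}. Let
\[\rho_{t,x}(s,y)=(4\pi(t-s))^{-n/2}\exp\Big(-\frac{|y-x|^2}{4(t-s)}\Big),\qquad s<t.\]
We always suppose that $\mu_0$ has compact support and finite \emph{entropy} $\lambda(\mu_0):=\sup_{t>0,\,x}\int\rho_{t,x}\,d\mu_0$.

We use the following standard facts \cite{Brakke,Huisken,Ilmanen,Ecker}; see also \cite{LW}.
\begin{itemize}[nosep]
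\item The supports stay in a fixed ball, and $\bH$ is almost everywhere normal to the tangent planes.
\item The function $s\mapsto\int\rho_{t,x}\,d\mu_s$ is nonincreasing. Consequently the area bound holds with $M=C(n)\lambda(\mu_0)$.
\item The \emph{Gaussian density} $\Theta(t,x)=\lim_{s\uparrow t}\int\rho_{t,x}\,d\mu_s$ is upper semicontinuous, and is at least one on $\spt\mu\cap\{t>0\}$.
\end{itemize}
By \eqref{eq:brakke}, Assumption \ref{ass:surface} holds with $\bw=\bH$, and
\begin{equation}\label{eq:brakkesigma}
\sigma\le-|\bH|^2\mu\quad\text{on }\{t>0\}.
\end{equation}
We extend the density to the initial time by $\Theta(0,x)=\limsup_{t\downarrow0,\,y\to x}\int\rho_{t,y}\,d\mu_0$. It remains upper semicontinuous, and it equals one on a smooth embedded initial surface. Put
\[\Sigma=\{\Theta\ge2\},\qquad\mathcal M=(\spt\mu\cap\{t>0\})\setminus\Sigma.\]
The set $\Sigma$ is compact. By the heat equation we mean \eqref{eq:pde} with $\mathbf A(\xi)=\xi$ and $c=f=0$.

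\begin{theorem}[Heat flow on a Brakke flow]\label{thm:brakke}
Suppose that $\mathcal P^n(\Sigma)=0$, which holds in particular if $\lambda(\mu_0)<2$.
\begin{enumerate}[label=(\roman*)]
\item For every $u_0\in L^\infty(\mu_0)$, the heat equation has exactly one solution $u\in\W$ that is continuous on $\mathcal M$.
\item This solution is locally H\"older continuous on $\mathcal M$. If $\lambda(\mu_0)\le\Lambda<2$, there are $C,\alpha>0$, depending only on $n$ and $\Lambda$, such that on $\mathcal M$
\[|u(t,x)-u(t',x')|\le C\|u_0\|_\infty\Big(\frac{|x-x'|+|t-t'|^{1/2}}{\sqrt t}\Big)^\alpha.\]
\item For each $(t,x)\in\mathcal M$ there is a probability density $\mathsf k(t,x;\cdot)$ with respect to $\mu_0$ such that
\[u(t,x)=\int\mathsf k(t,x;y)u_0(y)\,d\mu_0(y),\qquad\mathsf k(t,x;y)\le\frac{e^{-|x-y|^2/4t}}{\Theta(t,x)\,(4\pi t)^{n/2}}.\]
\item Let $\mu^k$ and $\mu$ be integral Brakke flows in a fixed ball, with entropies at most $\Lambda<2$ and with $\mu^k_t\rightharpoonup\mu_t$ for all $t\in(0,T)$. Let $u_k$ and $u$ be the solutions with initial value $u_0\in C(\R^d)$. Then $u_k(z_k)\to u(z)$ whenever $z_k\in\spt\mu^k$ converges to $z\in\mathcal M$.
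\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Singularities of density below two are unrestricted. They include triple junctions and sheets that vanish suddenly, which have positive $\mathcal P^n$-measure and cannot be removed by the cut-offs of Lemma \ref{lem:cutoff}.
\item The hypothesis also holds for any flow that is smooth with multiplicity one outside a set of parabolic dimension less than $n$, such as the flow of a smooth closed embedded mean convex hypersurface \cite{White}.
\item The bound in (iii) is a parabolic analogue of the comparison theorem of Cheng, Li and Yau for minimal submanifolds \cite{CLY}. It is attained at the extinction point of a self-similarly shrinking sphere, since both sides then have integral one.
\end{enumerate}
\end{remark}

The proof occupies the rest of the section. We first locate the double points.

\begin{lem}\label{lem:DSigma}
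We have $D\subset\Sigma$. If $\lambda(\mu_0)\le\Lambda<2$, every point is simple with a constant depending only on $n$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\Theta(t_0,x_0)<\Lambda<2$. By monotonicity and the continuity of Gaussian integrals in their centre,
\begin{equation}\label{eq:gauss}
\int\rho_{t',x}\,d\mu_t\le\Lambda
\end{equation}
whenever $0<t<t'$ are close to $t_0$ and $x$ is close to $x_0$. If $\lambda(\mu_0)\le\Lambda$, this holds without the restriction of closeness.

Suppose that \eqref{eq:simple} fails for some $t,x,r$ as in Definition \ref{def:simple}. Then \eqref{eq:mono} with $\psi=1$ gives
\[\mu_t(B_R(x))\ge\big((2-\delta)\omega_n-\delta\big)R^n\qquad\text{for }r\le R\le r/\delta.\]
Take $t'=t+r^2/\delta<t+\delta$. The radii above range from $\delta^{1/2}\sqrt{t'-t}$ to $\delta^{-1/2}\sqrt{t'-t}$. The layer cake formula therefore gives $\int\rho_{t',x}\,d\mu_t\ge2-o(1)$ as $\delta\to0$, with an error depending only on $n$ and $\delta$. For small $\delta$ this contradicts \eqref{eq:gauss}.
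\end{proof}

Theorem \ref{thm:wp} now provides a unique solution $u\in\W_0$. By linearity and positivity, and because constants are solutions, $\|u\|_\infty\le\|u_0\|_\infty$.

\subsection{A weighted monotonicity formula}
By \eqref{eq:slice}, and \eqref{eq:ibp} with $Y=\nabla\varphi$, for $s<s'$ in $I\cup\{0\}$ we have
\begin{equation}\label{eq:veryweak}
\int u\varphi\,d\mu_{s'}-\int u\varphi\,d\mu_s=\int_{\{s<t<s'\}}u\big(\partial_t\varphi+\sgrad\cdot\nabla\varphi+2\bH\cdot\nabla\varphi\big)\,d\mu+\int_{\{s<t<s'\}}u\varphi\,d\sigma.
\end{equation}
The same holds for $v=\pm(u-b)$ with $b$ constant. Suppose that $v\varphi\ge0$ holds $(\mu+|\sigma|)$-almost everywhere on $\{s<t<s'\}$. Then \eqref{eq:brakkesigma} gives
\begin{equation}\label{eq:weighted}
\int v\varphi\,d\mu_{s'}-\int v\varphi\,d\mu_s\le\int_{\{s<t<s'\}}v\,\mathcal L\varphi\,d\mu,\qquad\mathcal L\varphi:=\partial_t\varphi+\sgrad\cdot\nabla\varphi+2\bH\cdot\nabla\varphi-|\bH|^2\varphi.
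\end{equation}
Each Gaussian $\rho$ satisfies Huisken's identity $\partial_t\rho+\sgrad\cdot\nabla\rho=-|\nabla^\perp\rho|^2/\rho$, where $\nabla^\perp=\nabla-\sgrad$. Since $\bH$ is normal, $\mathcal L\rho=-\rho|Z|^2$ with $Z=\bH-\nabla^\perp\rho/\rho$. For a spatial cut-off $\chi=\eta^2$, Young's inequality then gives
\begin{equation}\label{eq:localised}
\begin{split}
\mathcal L(\rho\chi)&=-\rho\chi|Z|^2+2\rho Z\cdot\nabla\chi+2\nabla\rho\cdot\nabla\chi+\rho\,\sgrad\cdot\nabla\chi\\
&\le4\rho|\nabla\eta|^2+2\nabla\rho\cdot\nabla\chi+\rho\,\sgrad\cdot\nabla\chi.
\end{split}
\end{equation}

The next lemma is the parabolic counterpart of Lemma \ref{lem:twopoint}. Oscillations are essential oscillations with respect to $\mu$.

\begin{lem}[Decay of the oscillation]\label{lem:osc}
Let $(t_0,x_0)\in\spt\mu$ and $0<R^2\le t_0$. Suppose that $\int\rho_{t_0,x_0}\,d\mu_s\le\Lambda<2$ for $t_0-R^2<s<t_0$. There is $\kappa\in(0,\frac14)$, depending only on $n,M,\Lambda$, such that
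\[\osc_{Q_{\kappa^2R}(t_0,x_0)}u\le\frac\Lambda2\osc_{Q_R(t_0,x_0)}u.\]
\end{lem}

\begin{proof}
Let $b_-$ and $b_+$ be the essential infimum and supremum of $u$ on $Q_R$, and put $\ell=b_+-b_-$. Let $v$ be either $u-b_-$ or $b_+-u$. By Corollary \ref{cor:traces}(i), $0\le v\le\ell$ holds $(\mu+|\sigma|)$-almost everywhere in $Q_R$.

Let $\eta$ be a standard radial cut-off, equal to one on $B_{R/2}(x_0)$ and supported in $B_R(x_0)$. Choose $s\in I$ with $\kappa^2R^2<t_0-s<2\kappa^2R^2$. For $(t,y)\in Q_{\kappa^2R}$ with $t\in I$, and for $h>0$, we apply \eqref{eq:weighted} between $s$ and $t$ with $\varphi=\rho_{t+h,y}\chi$.

The derivatives of $\eta$ are supported at distance at least $R/4$ from $y$, where $\rho+R|\nabla\rho|\le CR^{-n}$ at all times. By \eqref{eq:localised}, $\mathcal L\varphi\le CR^{-n-2}$ on $B_R(x_0)$. Since $t-s<3\kappa^2R^2$, the right-hand side of \eqref{eq:weighted} is at most $C\kappa^2\ell$.

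For $\mu$-almost every $(t,y)$, the measure $\mu_t$ has an approximate tangent plane at $y$, and $y$ is a Lebesgue point of $u(t)$. At such points the area bound implies
\[\lim_{h\to0}\int v\rho_{t+h,y}\chi\,d\mu_t=\theta(t,y)v(t,y)\ge v(t,y).\]
At time $s$ the Gaussians have width comparable to $\kappa R$, whereas $(t,y)$ is at parabolic distance at most $\kappa^2R$ from $(t_0,x_0)$. The area bound therefore also gives $\int|\rho_{t,y}-\rho_{t_0,x_0}|\,d\mu_s\le C\kappa$. Altogether,
\[v\le\int v\rho_{t_0,x_0}\chi\,d\mu_s+C\kappa\ell\qquad\mu\text{-almost everywhere in }Q_{\kappa^2R}.\]
We take essential suprema and add the inequalities for the two choices of $v$, whose sum is $\ell$. This gives
\[\ell+\osc_{Q_{\kappa^2R}}u\le(\Lambda+C\kappa)\ell.\]
It remains to choose $\kappa$ with $C\kappa\le1-\Lambda/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:brakke}}
\paragraph{Parts (i) and (ii).} Near any point of $\mathcal M$, the hypothesis of Lemma \ref{lem:osc} holds with a common $\Lambda<2$ for all $R$ below a common $R_0$. Iterating the lemma gives
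\[\osc_{Q_r}u\le C(r/R_0)^\alpha\|u_0\|_\infty.\]
If $\lambda(\mu_0)\le\Lambda<2$, we may take $R_0=\sqrt{t_0}$ at each point. Hence $u$ agrees $\mu$-almost everywhere on $\mathcal M$ with a function that has the regularity in (ii). By Corollary \ref{cor:traces}(i), applied to $\pm u$ on a countable base of open sets, the two functions also agree $|\sigma|$-almost everywhere on $\mathcal M$.

Conversely, a solution in $\W$ that is continuous on $\mathcal M$ belongs to $\W_0$ by Corollary \ref{cor:traces}(ii). It therefore equals $u$ by Theorem \ref{thm:wp}.

\paragraph{Part (iii).} Let $u_0\ge0$, so that $u\ge0$. We apply \eqref{eq:weighted} with $v=u$, $\varphi=\rho_{t,x}$ and $s=0$, and let $s'\uparrow t$. Since $u$ is bounded and continuous at $(t,x)$,
\[\Theta(t,x)u(t,x)\le\int u_0\rho_{t,x}\,d\mu_0.\]
Thus $u_0\mapsto u(t,x)$ is a positive linear functional on $L^\infty(\mu_0)$ that is dominated by the measure $\Theta(t,x)^{-1}\rho_{t,x}\mu_0$ and maps $1$ to $1$. The Radon--Nikodym theorem gives $\mathsf k$.

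\paragraph{Part (iv).} By (iii),
\[|u_k(t,x)-u_0(x)|\le\int|u_0(y)-u_0(x)|\rho_{t,x}\,d\mu_0^k(y),\]
which tends to zero with $t$, uniformly in $k$ and $x$. Together with (ii), this shows that the $u_k$, set equal to $u_0$ on the fixed ball at $t=0$, have a common modulus of continuity. We extend them to $\R^{1+d}$ with a common modulus. Any subsequence has a further subsequence converging locally uniformly to a continuous $v$, with $v(0)=u_0$ on the ball. By (i), it suffices to show that $v\in\W$ solves the heat equation for $\mu$.

Let $P^k$ and $P$ be the projections onto the tangent planes. For almost every $t$, Allard's compactness theorem \cite[\S42]{Simon} shows that $P^k\mu_t^k\rightharpoonup P\mu_t$ along any subsequence with $\int|\bH^k|^2\,d\mu_t^k\le L$. For each $k$, the times at which this bound fails have measure at most $C/L$. Hence $P^k\mu^k\rightharpoonup P\mu$. Parts (2) and (3) of Assumption \ref{ass:surface} then give $\bH^k\mu^k\rightharpoonup\bH\mu$ and $\sigma^k\rightharpoonup\sigma$, the total variations being bounded by \eqref{eq:brakke}. The equation for $u_k$, written with the help of \eqref{eq:ibp}, therefore passes to the limit:
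\begin{equation}\label{eq:limit}
\int v\big(\partial_t\varphi+\sgrad\cdot\nabla\varphi+2\bH\cdot\nabla\varphi\big)\,d\mu+\int v\varphi\,d\sigma=0\qquad\forall\varphi\in C^\infty.
\end{equation}

It remains to check that $v\in L^2_X$. The identity $\mathcal R(u_k,u_k;1)=0$ bounds $\|\sgrad u_k\|_{L^2(\mu^k)}$. By Lemmas \ref{lem:DSigma} and \ref{lem:averages}, the quantity $E_\eps$ of $u_k$ satisfies $\int E_\eps^2\,d\mu^k\le C\eps^2$, uniformly in $k$. By \eqref{eq:variance} and \eqref{eq:ALconv}, the same bound holds for $v$ and $\mu$. The functions $\phi_\eps*\bar v$ lie in $L^2_X$, as one sees by mollifying in time. As in \eqref{eq:psi}, they are bounded in $L^2_X$ and converge to $v$ in $L^2(\mu)$. So $v\in V$, and \eqref{eq:limit} together with \eqref{eq:ibp} is the heat equation for $v$.\qed

\section{Examples showing sharpness}\label{sec:examples}

\begin{eg}[Finite $\mathcal P^n(D)$ is not enough]
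Let $T=2$, and let $\Gamma(t)\subset\R^{n+2}$ consist of the two spheres $S^n\times\{\pm(t-1)\}$, with velocities $\pm e_{n+2}$. Both $\bH$ and $\bw$ are bounded, $g=0$ and $\sigma^s=0$. The set $D=\{1\}\times S^n\times\{0\}$ has finite $\mathcal P^n$-measure, and the area ratios at small scales are at most $2+o(1)$.

Let $u=0$ for $t<1$, and $u=\pm1$ on the two spheres for $t>1$. Cut-offs in time show that $u\in V$ with $\sgrad u=0$. In \eqref{eq:weakder} the two jumps at $t=1$ cancel, so $\dot u=0$. Thus $u\in\W$ is a nonzero solution of \eqref{eq:pde} with $c=f=0$ and $u_0=0$, and $\int u^2\,d\mu_t$ is discontinuous. The transport theorem and uniqueness both fail, for every $n$ and $p$.
\end{eg}

\begin{eg}[Non-uniqueness on a Brakke flow]
Let $\Omega_1,\Omega_2\subset\R^2$ be discs whose boundaries cross. Evolve the boundaries of the four sets
\[\Omega_1\cup\Omega_2,\qquad\Omega_1\cap\Omega_2,\qquad\Omega_1\setminus\Omega_2,\qquad\Omega_2\setminus\Omega_1\]
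separately by curve shortening for a short time, which is possible for Lipschitz curves \cite{EH}. Any two of these sets are nested or have disjoint interiors. By comparison and the strong maximum principle, the four curves are smooth and disjoint for $t>0$.

Their sum is an integral Brakke flow, and $\Sigma=\{0\}\times(\partial\Omega_1\cup\partial\Omega_2)$ has finite $\mathcal P^1$-measure. The first pair of curves and the second pair have the same initial measure. So the function equal to $1$ on the first pair and $-1$ on the second solves the heat equation with $u_0=0$, and is continuous on $\mathcal M$. Theorem \ref{thm:brakke}(i) is therefore false for general integral Brakke flows.
\end{eg}

\begin{eg}[Discontinuity at density two]
Take two circles in $\R^3$ of radius $\sqrt{2-2t}$, for $t\le T=3/4$. Centre one at the origin in the plane $\{x_3=0\}$, and the other at $(2,0,0)$ in the plane $\{x_2=0\}$. They move by curvature and meet only at one point of space-time, where $\Theta=2$. Theorem \ref{thm:brakke} applies, and the solution equal to $\pm1$ on the two circles is discontinuous at that point.
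\end{eg}

\begin{eg}[Integrability of the velocity]
For every $q<2$, Moerschell and Sorella \cite{MS} construct divergence-free fields in $L^q((0,1)\times\mathbb T^2)$ for which the advection--diffusion equation has more than one solution in $L^\infty\cap L^2(0,1;H^1)$. Regard the flat torus as a fixed surface in $\R^4$, so that $\bH$ is bounded and $D=\emptyset$. This shows that, for $p=2$, the hypothesis $\bw\in L^2(\mu)$ cannot be lowered to $\bw\in L^q(\mu)$.
\end{eg}

\begin{eg}[The role of $\W_0$]
Take a fixed sphere with $\bw=0$ whose density $\theta$ drops from $3/2$ to $1$ at time $1<T$. Then $D=\emptyset$ and $\sigma^s\le0$. The function equal to $0$ for $t<1$, to $-2$ for $t=1$ and to $1$ for $t>1$ satisfies $\dot u=0$ and $\sgrad u=0$. So when $\sigma^s\ne0$, uniqueness in Theorem \ref{thm:wp} need not extend from $\W_0$ to $\W$.
\end{eg}

\appendix
\section{Technical results}
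\begin{lem}\label{lem:cutoff}
Let $N$ be compact with $\mathcal P^n(N)=0$. There are $\zeta_k\in C^\infty$ with values in $[0,1]$, equal to one near $N$ and converging pointwise to the indicator function of $N$, such that
\[\|\nabla\zeta_k\|_{L^p(\mu)}+\|\dot\zeta_k\|_{L^1(\mu)}\to0.\]
Moreover, $(\mu+|\sigma|)(N)=0$.
\end{lem}

\begin{proof}
Cover $N$ by finitely many cylinders $Q_{r_j}$, each meeting $N$, with $\sum_jr_j^n<1/k$. The area bound gives $\mu(Q_{2r_j})\le Cr_j^{n+p}$, so $\mu(N)=0$.

Let $\eta_j$ be a fixed high power of a standard cut-off that equals one on $Q_{r_j}$ and is supported in $Q_{2r_j}$. Then $|\partial_t\eta_j|\le Cr_j^{-p}$ and $|\nabla\eta_j|\le Cr_j^{-1}\eta_j^{1/p'}$. Put $\zeta_k=\beta(\sum_j\eta_j)$, where $\beta\colon\R\to[0,1]$ is smooth, $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. The derivatives of $\zeta_k$ vanish unless $\sum_j\eta_j\le1$. H\"older's inequality therefore gives
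\[|\partial_t\zeta_k|+|\nabla\zeta_k|^p\le C\sum_jr_j^{-p}\mathbf 1_{Q_{2r_j}}.\]
The $\mu$-integral of the right-hand side is at most $C/k$. As $\bw\in L^{p'}(\mu)$, the stated convergence follows. Finally, testing \eqref{eq:sigma} with $\varphi\zeta_k$ and letting $k\to\infty$ gives $\int_N\varphi\,d\sigma=0$ for all $\varphi\in C^\infty$. Hence $|\sigma|(N)=0$.
\end{proof}

\end{document}
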